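\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathpartir,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Atom}{\mathbb{A}}
\newcommand{\Proc}{\mathsf{pr}}
\newcommand{\Chan}{\mathsf{ch}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Ru}{\textsc{Ru}}
\newcommand{\rel}{\longrightarrow}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\bn}{\mathrm{bn}}
\newcommand{\fn}{\mathrm{fn}}
\newcommand{\Cl}{\mathrm{Cl}_{\R}}
\newcommand{\Hyp}{\mathrm{Hyp}}
\newcommand{\fr}{\mathrel{\#}}
\newcommand{\fra}{\mathrel{\hat{\#}}}
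\newcommand{\tr}[2]{(#1\,#2)}
\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\op}[1]{\mathit{#1}}
\newcommand{\nil}{\mathit{null}}
\newcommand{\Iall}{I_{\mathrm{all}}}
\newcommand{\Inc}{I_{\mathrm{nc}}}
\newcommand{\Ind}{I_{\mathrm{nd}}}

\title{A Sound and Complete Rule Format\\ for Nominal Transition Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Aceto et al.\ proposed a rule format meant to guarantee that an operational
  specification induces a nominal transition system (NTS). We show that it is unsound: it
  accepts rules for the pi-calculus that violate alpha-conversion of residuals. We replace
  it by a format that needs no stratification and is both sound and complete, in that it
  accepts exactly the specifications that preserve NTSs in every extension of the
  language. For GSOS-style calculi with a few basic operators, the format is decidable,
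  and it is necessary and sufficient for the induced relation itself to be an NTS. If
  either of these two hypotheses is dropped, no effective format can be exact.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The aim of this paper is to determine which sets of structural operational rules specify a
\emph{nominal transition system} (NTS) in the sense of Parrow et
al.~\cite{PBEGW15,PBEGW21}. The transition relation of an NTS is equivariant and satisfies
\emph{alpha-conversion of residuals}: a name bound by the label of a transition, such as
$b$ in $p\xrightarrow{\overline a(\nu b)}p'$, may be replaced by any name that is fresh
for the label and the derivative. Equivariance is inherited from the rules. The difficulty
lies in the second property.

The closest earlier work is that of Aceto, F\'abregas, Garc\'ia-P\'erez,
Ing\'olfsd\'ottir and Ortega-Mall\'en~\cite{AFGIO17,AFGIO19}, whose specification
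framework we use. The main theorem of~\cite{AFGIO17} states that specifications in their
\emph{ACR format} induce NTSs. That format asks for a stratification and for three
freshness entailments per rule, and it is offered only as a sufficient condition.

Our first observation is that the condition is not sufficient
(Section~\ref{sec:unsound}). Under the $\pi$-calculus rules that are checked against the
format in~\cite{AFGIO17}, the process
\[
  (\nu b)(\overline ab.0+\overline cc.0)
\]
performs $\overline a(\nu b)$ and becomes $0$, but it cannot perform $\overline a(\nu c)$
and become $0$.

We then give an exact criterion. The \emph{generic-instance format} (GI format) associates
with each rule finitely many tests, in which variables are replaced by uninterpreted
symbols applied to a bounded number of atoms. The format is parametrised by a
\emph{freshness invariant}, which may be taken to be trivial. Our results are the
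following.
\begin{itemize}
\item A specification is in GI format if and only if its rules, applied to any NTS that
  obeys the invariant over any larger signature, again generate such an NTS
  (Thm.~\ref{thm:main}). Hence it is the \emph{largest} sound modular format
  (Cor.~\ref{cor:largest}).
\item The format subsumes what remains of the ACR format when its faulty clause is
  removed, and it makes the stratification unnecessary (Prop.~\ref{prop:old}). Every NTS
  with an equivariant specification has one in GI format (Prop.~\ref{prop:completion}).
\item For finitely presented GSOS-style specifications with enough operators to describe
  one-step behaviours, the GI format is \emph{necessary and sufficient} for the induced
  relation itself to be an NTS obeying the invariant, and this is decidable
  (Thms.~\ref{thm:exact} and~\ref{thm:decide}).
\item If either the GSOS shape or the basic operators are given up, the specifications
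  that induce NTSs are not even recursively enumerable (Thm.~\ref{thm:limits}).
\end{itemize}

Sections~\ref{sec:prelim} and~\ref{sec:spec} fix the setting, and
Section~\ref{sec:unsound} presents the counterexamples. Sections~\ref{sec:format}
and~\ref{sec:structural} prove the results listed above. Section~\ref{sec:pi} applies them
to the early and late $\pi$-calculus, and Section~\ref{sec:conclusions} discusses related
work and open questions.

\section{Preliminaries}
\label{sec:prelim}

\paragraph*{Nominal sets}
We use the standard notions of~\cite{Pit13}. The set $\Atom$ of \emph{atoms} is countably
infinite, $\pi$ ranges over its finite permutations, and $\tr ab$ is a transposition. A
\emph{nominal set} carries a permutation action $\pi\cdot s$ under which every element $s$
has a least finite support $\supp(s)$. Permutations that agree on $\supp(s)$ act equally
on $s$. We write $a\fr s$ for $a\notin\supp(s)$, and $E\fr s$ when this holds for all
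$a\in E$. A set is \emph{equivariant} if it is closed under the action. We say that a map
\emph{fixes} a set of atoms if it fixes each of its elements.

The \emph{atom abstraction} $\ab as$ has support $\supp(s)\setminus\{a\}$. If
$b\fr\ab as$, then $\ab as=\ab b(\tr ab\cdot s)$. Moreover, $\ab as=\ab as'$ implies
$s=s'$.

\paragraph*{Nominal transition systems}
Fix a nominal set $\Act$ of \emph{actions} and an equivariant function $\bn$ with
$\bn(\ell)\subseteq\supp(\ell)$ for all $\ell\in\Act$. Given a nominal set of processes, a
\emph{residual} is a pair $r=(\ell,p')$ of an action and a process, and a
\emph{transition} is a pair $p\rel r$ of a process and a residual. We put
$\fn(r)=\supp(r)\setminus\bn(\ell)$.

\begin{definition}[Nominal transition system \cite{PBEGW15}]
  A set $H$ of transitions satisfies \emph{alpha-conversion of residuals} if, whenever
  $p\rel(\ell,p')$ is in $H$, $b\in\bn(\ell)$ and $d\fr(\ell,p')$, the transition
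  $p\rel\tr bd\cdot(\ell,p')$ is in $H$. We call $H$ an \emph{NTS} if it is also
  equivariant.
\end{definition}

If $\pi$ fixes $\fn(r)$, we call $\pi\cdot r$ a \emph{variant} of $r$, and
$p\rel\pi\cdot r$ a variant of $p\rel r$. This is an equivariant equivalence relation. The
next lemma is standard; in~\cite{PBEGW21} residuals are taken up to variants from the
outset.

\begin{lemma}[Variants]
  \label{lem:variants}
  \leavevmode
  \begin{enumerate}[(i)]
  \item Every variant of $r=(\ell,p')$ is $\pi\cdot r$ for some $\pi$ that fixes $\fn(r)$
    and moves only atoms of $\bn(\ell)\cup\pi(\bn(\ell))$.
  \item A set of transitions satisfies alpha-conversion of residuals iff it is closed
    under variants.
  \item The least NTS containing a set $K$ of transitions consists of all
    $\pi_1\cdot p\rel\pi_2\cdot r$ such that $p\rel r$ is in $K$ and $\pi_1,\pi_2$ agree
    on $\fn(r)$.
  \end{enumerate}
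\end{lemma}

\begin{proof}
  Let $B=\bn(\ell)=\{b_1,\ldots,b_k\}$ and let $\pi_0$ fix $\fn(r)$. Both $B$ and
  $\pi_0(B)$ are disjoint from $\fn(r)$. For (i), extend the restriction of $\pi_0$ to $B$
  to a permutation of $B\cup\pi_0(B)$. For (ii), a single conversion yields a variant.
  Conversely, $\pi_0\cdot r$ is reached by first converting each $b_j$ to a new atom
  $e_j$, and then each $e_j$ to $\pi_0(b_j)$. For (iii), the set described is equivariant
  and closed under variants, and its typical element is the image under $\pi_1$ of the
  variant $p\rel(\pi_1^{-1}\circ\pi_2)\cdot r$ of $p\rel r$.
\end{proof}

\section{Nominal terms and specifications}
\label{sec:spec}

A \emph{signature} $\Sigma$ has one atom sort $\Chan$, finitely many base sorts $\delta$,
among them $\Proc$ and $\mathsf{ac}$, and finitely many function symbols
$f:\sigma\to\delta$. Sorts are given by
$\sigma::=\delta\mid\Chan\mid[\Chan]\sigma\mid\sigma_1\times\cdots\times\sigma_k$.
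\emph{Nominal terms} are built from atoms by atom abstraction, tupling and function
symbols. We view a nominal term $s$ as a finite tree in which each bound occurrence of an
atom is a pointer to its binder. The other occurrences are the \emph{free leaves}, and
their labels form $\supp(s)$. The \emph{size} $|s|$ is the number of nodes. A
\emph{renaming} $\rho:\Atom\to\Atom$ is a map that moves finitely many atoms. It acts on
$s$ by relabelling the free leaves, which avoids capture and preserves size.

\emph{Processes} are the nominal terms of sort $\Proc$, and $\Act$ is an equivariant set
of nominal terms of sort $\mathsf{ac}$. An \emph{extension} of $\Sigma$ adds finitely many
function symbols. It has more processes, but we keep $\Act$ and $\bn$ unchanged.

Rules are written with well-sorted \emph{raw terms}
\[
  t::=x\mid a\mid\rho\bullet t\mid[a]t\mid(t_1,\ldots,t_k)\mid f(t),
\]
where $x$ ranges over variables of base sorts. A \emph{valuation} $\varphi$ assigns
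nominal terms to variables, respecting sorts. It extends homomorphically to raw terms,
with $\varphi(\rho\bullet t)=\rho\cdot\varphi(t)$ and $\varphi([a]t)=\ab a\varphi(t)$.

\begin{definition}[Specification]
  A \emph{rule} has the form
  \[
    \inferrule*[right=Ru]{\{u_i\rel(\ell_i,u_i')\mid 1\le i\le n\}\\ \nabla}
    {t\rel(\ell,t')}
  \]
  where $t,t',u_i,u_i'$ are raw terms of sort $\Proc$, the $\ell,\ell_i$ are variable-free
  terms denoting actions, and $\nabla$ is a finite set of \emph{assertions} $a\fra v$,
  with $v$ a raw term. A valuation $\varphi$ of the variables of the rule \emph{satisfies}
  $\nabla$ if $a\fr\varphi(v)$ for each such assertion. The pair $(\Ru,\varphi)$ is then
  an \emph{instance}, whose premisses and conclusion are obtained by applying $\varphi$.

  A \emph{specification} $\R$ is a set of rules. We write $\Cl(H)$ for the set of
  transitions that have a finite proof, built from instances of rules of $\R$, with
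  hypotheses in $H$. The relation \emph{induced} by $\R$ is $\Cl(\emptyset)$.
\end{definition}

Permutations act on all atoms written in a rule, binders included, and on renamings by
conjugation. Thus $\supp(\Ru)$ consists of the atoms written in $\Ru$, together with the
atoms moved by its renamings and their images. If $\R$ and $H$ are equivariant, then
permutations map proofs to proofs, and so $\Cl(H)$ is equivariant. We call $\R$
\emph{finitely presented} if it is a finite union of orbits of rules. As an input to an
algorithm, it is given by one rule per orbit and the values of $\bn$ on the actions of
these rules.

\begin{remark}
  These are the specifications to which the ACR format of~\cite{AFGIO17} applies, with
  three differences. We allow renamings as well as permutations, a step also taken
  in~\cite{AFGIO19}. Our rules have finitely many premisses. Finally, variables have base
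  sorts. The last convention loses nothing, since a variable of atom, product or
  abstraction sort can be replaced by all atoms, by a tuple of new variables, or by all
  terms $[a]x$ with $x$ new. In the same way, a rule with open actions can be replaced by
  its instances with ground actions, although the result need not be finitely presented.
\end{remark}

Our examples use the $\pi$-calculus signature of~\cite{AFGIO17}. Its processes are $\nil$,
$\op{tau}(p)$, $\op{in}(a,\ab bp)$, $\op{out}(a,b,p)$, $\op{sum}(p,q)$, $\op{par}(p,q)$,
$\op{rep}(p)$ and $\op{new}(\ab bp)$. Its actions are $\op{tauA}$, $\op{inA}(a,b)$,
$\op{outA}(a,b)$ and $\op{boutA}(a,b)$. The last of these binds $b$, and the others bind
nothing.

\section{The ACR format is unsound}
\label{sec:unsound}

We recall the format of~\cite[Section~5]{AFGIO17}. It requires an equivariant
specification and a \emph{partial strict stratification}. This is a partial map $S$ from
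pairs of a process and an action to ordinals, such that for every rule and valuation:
$S(\varphi(t),\ell)$ is defined if $\bn(\ell)\neq\emptyset$; and whenever it is defined,
each $S(\varphi(u_i),\ell_i)$ is defined and smaller.

Consider a rule for which some $S(\varphi(t),\ell)$ is defined. The format asks for a
ground substitution $\gamma$, affecting only variables that occur in the source $t$ and
nowhere else in the rule, such that
\begin{align*}
  \{a\fra(\ell,t')\}\cup\nabla&\vdash\{a\fra(\ell_i,u_i')\mid 1\le i\le n\},\tag{A1}\\
  \{a\fra(\ell,t')\}\cup\nabla\cup\{a\fra u_i\mid 1\le i\le n\}
    &\vdash\{a\fra\gamma(t)\},\tag{A2}\\
  \nabla\cup\{b\fra u_i\mid b\in\bn(\ell_i)\}&\vdash\{b\fra\gamma(t)\}.\tag{A3}
\end{align*}
Here $\vdash$ is the sound syntactic entailment of~\cite{FG07}, which simplifies
assertions along the structure of terms. The atom $b$ ranges over $\bn(\ell)$, and $a$
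ranges over all atoms except those $a\in\supp(t)$ with $\vdash\{a\fra t\}$. The definition
in~\cite{AFGIO17} displays $t'$ and $u_i'$ in (A1) and (A2), while the accompanying
examples use whole residuals. We follow the examples. Our first counterexample is valid
under either reading.

\begin{example}[A single axiom]
  \label{ex:axiom}
  Take, for all $a\neq b$, the axiom
  \[
    \op{par}(\op{new}([b]x),x)\rel(\op{boutA}(a,b),\nil).
  \]
  Let $S$ be constant and $\gamma(x)=\nil$. Every assertion about $\gamma(t)$ simplifies
  to the empty set, so the specification is in ACR format. Let $p=\op{out}(b,b,\nil)$. The
  process $\op{par}(\op{new}(\ab bp),p)$ has the residual $(\op{boutA}(a,b),\nil)$. For
  $d\notin\{a,b\}$, it has the residual $(\op{boutA}(a,d),\nil)$ only if $\ab dp=\ab bp$.
  This is false, as $b$ is in the support of the left-hand side only. So alpha-conversion
  of residuals fails, even for names $d$ that are fresh for the source.
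\end{example}

\begin{example}[The $\pi$-calculus]
  \label{ex:pi}
  The following rules are verified to satisfy (A1)--(A3) in~\cite[Section~6]{AFGIO17},
  with $\gamma(x_2)=\nil$ for \textsc{SumL}. The size of the source stratifies them.
  \begin{mathpar}
    \inferrule*[right=Out]{ }{\op{out}(a,b,x)\rel(\op{outA}(a,b),x)}
    \and
    \inferrule*[right=SumL]{x_1\rel(\ell,y)}{\op{sum}(x_1,x_2)\rel(\ell,y)}
    \and
    \inferrule*[right=Open0]{x\rel(\op{outA}(a,b),y)\\ b\fra a}
    {\op{new}([b]x)\rel(\op{boutA}(a,b),y)}
  \end{mathpar}
  For distinct $a,b,c$, let
  $P=\op{new}(\ab b\,\op{sum}(\op{out}(a,b,\nil),\op{out}(c,c,\nil)))$. The three rules
  prove $P\rel(\op{boutA}(a,b),\nil)$, and $c$ is fresh for this residual. A proof of
  $P\rel(\op{boutA}(a,c),\nil)$ would have to end with \textsc{Open0}, so $P$ would have
  the form $\op{new}(\ab cq)$. This contradicts $c\in\supp(P)$. The remaining rules for
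  restriction have derivatives headed by $\op{new}$, so the full specification
  of~\cite{AFGIO17} does not induce an NTS either.
\end{example}

The fault lies with $\gamma$. Discarding part of the source makes two atoms fresh for it,
so that they can be swapped, but the discarded part cannot always be put back under the
swapped binders. Proposition~\ref{prop:old} shows that the format is sound when $\gamma$
is the identity. That restriction, however, excludes the rules for choice.

\section{A complete rule format for NTSs}
\label{sec:format}

A rule may be correct only because the calculus maintains some relation between the names
of a process and those of its residuals. For instance, \textsc{Open0} is harmless if no
transition discards a name. We make such relations a parameter of the format. Below,
$[\Phi]\in\{0,1\}$ denotes the truth value of $\Phi$.

\begin{definition}[Freshness invariant]
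  An \emph{invariant} is an equivariant set $I\subseteq\Act\times\Atom\times\{0,1\}^2$
  that contains $(\ell,c,0,0)$ whenever $c\fr\ell$. A transition $p\rel(\ell,p')$
  \emph{obeys $I$ at} $c$ if
  \[
    (\ell,\ c,\ [c\in\supp(p)],\ [c\in\supp(p')])\in I.
  \]
  It \emph{obeys} $I$ if it does so at every atom. A set of transitions obeys $I$ if all
  its members do.
\end{definition}

We shall use three invariants. Every transition obeys the trivial invariant $\Iall$. A
transition $p\rel r$ obeys $\Inc$ (no name is created) iff $\fn(r)\subseteq\supp(p)$, and
it obeys $\Ind$ (no name is dropped) iff $\supp(p)\subseteq\fn(r)$.

For a valuation $\varphi$ of a rule, let $\Hyp(\varphi)$ be the least NTS that contains
the premisses under $\varphi$. It is described explicitly by
Lemma~\ref{lem:variants}(iii).

\begin{definition}[Generic-instance format]
  \label{def:format}
  Let $\Ru$ be a rule with conclusion $t\rel(\ell,t')$. A \emph{generic valuation}
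  $\theta$ for $\Ru$ sends each variable $x$ of the rule, of sort $\delta$, to a
  \emph{placeholder} $X_x(\vec a_x)$. Here $\vec a_x$ is a list of distinct atoms, and
  $X_x:\Chan\times\cdots\times\Chan\to\delta$ is a new function symbol, one for each $x$.
  Taken together, the lists may contain at most $|\bn(\ell)|+1$ atoms outside
  $\supp(\Ru)$. We write $\Sigma_\theta$ for $\Sigma$ extended with the symbols $X_x$. We
  call $\theta$ an \emph{$I$-test} if it satisfies $\nabla$ and $\Hyp(\theta)$ obeys $I$.

  A specification $\R$ \emph{passes} the test if every variant of
  $\theta(t)\rel(\ell,\theta(t'))$
  \begin{enumerate}[(i)]
  \item obeys $I$, and
  \item is provable in $\R$, over $\Sigma_\theta$, from $\Hyp(\theta)$.
  \end{enumerate}
  It is in \emph{GI format with respect to $I$} if it is equivariant and passes all
  $I$-tests for all its rules. It is in \emph{GI format} if this holds for some $I$.
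\end{definition}

Up to permutation, a rule has finitely many tests, and each test has finitely many
variants. For example, the rules of Example~\ref{ex:pi} fail the $\Iall$-test for
\textsc{Open0} with $\theta(x)=X_x(a,b,c)$ and $\theta(y)=X_y()$, because the variant with
action $\op{boutA}(a,c)$ has no proof.

The main step is to show that these small tests account for all instances, however many
atoms they involve. Let $\varphi$ be a valuation for $\Ru$ over an extension $\Sigma'$,
and let $W\supseteq\supp(\Ru)$ be a finite set of atoms. Let $\vec a_x$ enumerate
$\supp(\varphi(x))\cap W$, and put
\[
  \theta(x)=X_x(\vec a_x),\qquad E=\bigcup_x\supp(\varphi(x))\setminus W.
\]
We call $\theta$ a \emph{$W$-shadow} of $\varphi$, and $E$ the set of \emph{hidden atoms}.
Define a map $h$ from nominal terms over $\Sigma_\theta$ to nominal terms over $\Sigma'$
as follows. It replaces every subtree $X_x(\vec e)$, where $\vec e$ is a list of atoms or
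pointers, by a copy of $\varphi(x)$ in which the free leaves labelled by $\vec a_x$ are
replaced by the corresponding entries of $\vec e$. Thus $h(\theta(x))=\varphi(x)$. We
apply $h$ to transitions componentwise. It leaves actions unchanged.

\begin{lemma}[Transfer]
  \label{lem:transfer}
  In this situation, with $\R$ equivariant, the following hold.
  \begin{enumerate}[(i)]
  \item If $c\notin E$, then $c\in\supp(h(s))$ iff $c\in\supp(s)$. Hence a transition $T$
    obeys $I$ at such a $c$ iff $h(T)$ does.
  \item If $\rho$ fixes $E$, then $h(\rho\cdot s)=\rho\cdot h(s)$. If $v$ is a raw term
    over $\Sigma$ with $E\fr v$, then $h(\psi(v))=(h\circ\psi)(v)$ for every valuation
    $\psi$ over $\Sigma_\theta$.
  \item If $T\in\Hyp(\theta)$ and $E\fr T$, then $h(T)\in\Hyp(\varphi)$.
  \item If $T\in\Cl(\Hyp(\theta))$ and $E\fr T$, then $h(T)\in\Cl(\Hyp(\varphi))$.
  \end{enumerate}
\end{lemma}

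\begin{proof}
  Every atom of $\vec a_x$ labels a free leaf of $\varphi(x)$, and all other free leaves
  of $\varphi(x)$ have labels in $E$. This gives (i). It also shows that $h$ commutes with
  renamings that fix $E$, and with abstraction of an atom outside $E$. Since $h$ commutes
  with tupling and with the symbols of $\Sigma$, (ii) follows by induction on $v$.

  For (iii), write $T$ as $\pi_1\cdot p\rel\pi_2\cdot r$, where $p\rel r$ is a premiss
  under $\theta$ and $\pi_1,\pi_2$ agree on $\fn(r)$. The sets $\supp(p)\cup\fn(r)$ and
  $\supp(r)$ lie in $W$, so they avoid $E$. Their respective images under $\pi_1$ and
  $\pi_2$ lie in $\supp(T)$, so they avoid $E$ too. We may therefore change $\pi_1$
  outside the first set, and $\pi_2$ outside the second, so that both fix $E$. By (ii),
  $h(T)$ is $\pi_1\cdot h(p)\rel\pi_2\cdot h(r)$, and $h(p)\rel h(r)$ is a premiss under
  $\varphi$. The two permutations agree on $\fn(r)\cup E$, which contains $\fn(h(r))$ by
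  (i). Hence $h(T)\in\Hyp(\varphi)$.

  For (iv), take a proof of $T$. Only finitely many atoms occur in the supports of its
  rules, valuations and hypotheses. Apply to the whole proof a permutation that swaps the
  atoms of $E$ with new ones. As $\R$ and $\Hyp(\theta)$ are equivariant and $E\fr T$, we
  obtain a proof of the same $T$ in which no atom of $E$ occurs. Now apply $h$ to every
  node, and replace every instance $(\Ru',\psi)$ by $(\Ru',h\circ\psi)$. By (ii), the new
  instances have the required premisses and conclusions. By (i) and (ii), their assertions
  are satisfied. By (iii), the hypotheses lie in $\Hyp(\varphi)$.
\end{proof}

\begin{theorem}[Sound and complete rule format for NTSs]
  \label{thm:main}
  Let $\R$ be an equivariant specification over $\Sigma$ and let $I$ be an invariant. The
  following are equivalent.
  \begin{enumerate}[(a)]
  \item $\R$ is in GI format with respect to $I$.
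  \item For every extension $\Sigma'$ and every NTS $H$ over $\Sigma'$ that obeys $I$, the
    set $\Cl(H)$, computed over $\Sigma'$, is an NTS that obeys $I$.
  \end{enumerate}
  In particular, every specification in GI format induces an NTS.
\end{theorem}

\begin{proof}
  Assume (b) and let $\theta$ be an $I$-test. Then $\Cl(\Hyp(\theta))$ is an NTS over
  $\Sigma_\theta$ that obeys $I$ and contains the conclusion under $\theta$. So the test
  is passed.

  Assume (a), let $H$ be as in (b), and put $M=\Cl(H)$, which is equivariant. Let $G$ be
  the set of transitions all of whose variants lie in $M$ and obey $I$. Then $G$ is an NTS
  that obeys $I$, and $H\subseteq G\subseteq M$. It suffices to show that $G$ is closed
  under the rules, for then $G=M$.

  Let $(\Ru,\varphi)$ be an instance with premisses in $G$, so that
  $\Hyp(\varphi)\subseteq G$. Write its conclusion as $\varphi(t)\rel r$ with
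  $r=(\ell,\varphi(t'))$. Let $U$ be a variant $\varphi(t)\rel\pi\cdot r$, with $\pi$ as
  in Lemma~\ref{lem:variants}(i), and let $c$ be any atom. We must show that $U\in M$ and
  that $U$ obeys $I$ at $c$. Put
  \[
    W=\supp(\Ru)\cup\pi(\bn(\ell))\cup\{c\},
  \]
  and let $\theta$ be a $W$-shadow of $\varphi$, with its set $E$ and map $h$.

  We first check that $\theta$ is an $I$-test. It is generic by the choice of $W$. It
  satisfies $\nabla$ by Lemma~\ref{lem:transfer}(i) and (ii). Every transition has a
  permuted copy for which $E$ is fresh, so by equivariance it remains to show that each
  $T\in\Hyp(\theta)$ with $E\fr T$ obeys $I$. It does so at the atoms of $E$, by the
  definition of an invariant. It does so at all other atoms by
  Lemma~\ref{lem:transfer}(i), because $h(T)\in\Hyp(\varphi)\subseteq G$ by
  Lemma~\ref{lem:transfer}(iii).

  Let $r_0=(\ell,\theta(t'))$. We have $\supp(r_0)\subseteq W$ and $h(r_0)=r$, whence
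  $\fn(r_0)\subseteq\fn(r)$. So $U_0=(\theta(t)\rel\pi\cdot r_0)$ is a variant of the
  conclusion under $\theta$. By (a), it obeys $I$ and belongs to $\Cl(\Hyp(\theta))$. As
  $\pi$ moves only atoms of $W$, we have $E\fr U_0$ and $h(U_0)=U$.
  Lemma~\ref{lem:transfer}(iv) gives $U\in\Cl(\Hyp(\varphi))\subseteq M$. Since
  $c\notin E$, Lemma~\ref{lem:transfer}(i) shows that $U$ obeys $I$ at $c$.

  The final claim is the case $H=\emptyset$.
\end{proof}

The theorem says that no format that allows specifications to be combined can do better.
Fix $I$, and consider classes of equivariant specifications over $\Sigma$ and its
extensions. Call such a class \emph{sound} if each member induces an NTS obeying $I$. Call
it \emph{modular} if it is closed under unions and under extending the signature, and
contains every finitely presented set of variable-free axioms that induces an NTS obeying
$I$.

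\begin{corollary}[Maximality]
  \label{cor:largest}
  The specifications in GI format with respect to $I$ form the largest sound modular
  class.
\end{corollary}

\begin{proof}
  This class is sound by Theorem~\ref{thm:main}. It is modular because a test that is
  passed remains so when rules or symbols are added, and because the sets of axioms in
  question pass their tests. Now let $\R$ belong to a sound modular class, and let
  $\theta$ be an $I$-test for one of its rules. The NTS $\Hyp(\theta)$ has finitely many
  orbits, so it is induced by a finitely presented set $\R_\theta$ of variable-free axioms
  over $\Sigma_\theta$. The class contains $\R\cup\R_\theta$, which induces
  $\Cl(\Hyp(\theta))$. This is therefore an NTS obeying $I$, and the test is passed.
\end{proof}

We can now recover the valid part of the ACR format.

\begin{proposition}[The ACR format without $\gamma$]
  \label{prop:old}
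  An equivariant specification whose rules satisfy \textup{(A1)--(A3)} with $\gamma$ the
  identity is in GI format with respect to $\Ind$. No stratification is needed.
\end{proposition}

\begin{proof}
  Let $\theta$ be an $\Ind$-test, with conclusion $p\rel r$. Let $a\fr r$. If
  $\vdash\{a\fra t\}$, then $a\fr p$. Otherwise, $a$ is fresh for the residuals of the
  premisses by (A1), hence for their sources by $\Ind$, and hence for $p$ by (A2). Next
  let $b\in\bn(\ell)$. By $\Ind$, the atom $b$ is fresh for the source of each premiss
  whose action binds it, so $b\fr p$ by (A3). Thus $\supp(p)\subseteq\fn(r)$. It follows
  that each variant $p\rel\pi\cdot r$ equals $\pi\cdot(p\rel r)$. By equivariance, it
  obeys $\Ind$ and is provable from $\Hyp(\theta)$.
\end{proof}

If (A1)--(A3) are imposed only on the rules selected by a partial stratification, the
proposition applies to the permutation closure of those rules. Proofs of transitions with
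binding names use no other rules, so the whole specification again induces an NTS.

Finally, the format costs no expressive power. The construction below expresses at the
level of rules the identification of residuals up to alpha-equivalence used by Bengtson
and Parrow~\cite{BP09}.

\begin{proposition}[Completion]
  \label{prop:completion}
  For every equivariant $\R$ there is a specification $\R^\alpha$, in GI format with
  respect to $\Iall$, that induces the least NTS closed under the rules of $\R$. It is
  finitely presented if $\R$ is. In particular, if $\R$ induces an NTS, then $\R^\alpha$
  induces the same one.
\end{proposition}

\begin{proof}
  Take a rule with conclusion $t\rel(\ell,t')$, an enumeration $b_1,\ldots,b_k$ of
  $B=\bn(\ell)$, and a permutation $\pi$ that moves only atoms of $B\cup\pi(B)$. Put in
  $\R^\alpha$ the rule obtained by changing the conclusion to
  $t\rel(\pi\cdot\ell,\pi\bullet t')$ and adding the assertions
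  $\pi(b_j)\fra[b_1]\cdots[b_k](\ell,t')$ for $1\le j\le k$. This construction preserves
  equivariance and finite presentability.

  A valuation $\varphi$ satisfies the new assertions iff $\pi$ fixes
  $\fn(\ell,\varphi(t'))$. By Lemma~\ref{lem:variants}(i), the one-step consequences of
  given premisses in $\R^\alpha$ are thus exactly the variants of their one-step
  consequences in $\R$. So $\R^\alpha$ passes each test in one step. The NTS that it
  induces is closed under $\R$, and is contained in every NTS closed under $\R$.
\end{proof}

\section{Exactness and decidability}
\label{sec:structural}

Theorem~\ref{thm:main} quantifies over extensions of the language. We now ask when the
format is necessary for the induced relation alone. We use a nominal analogue of the
positive GSOS rules of~\cite{BIM95}.

\begin{definition}[Structural specification]
  A rule is \emph{structural} if it has the form
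  \[
    \inferrule{\{x_i\rel(\ell_i,y_i)\mid1\le i\le n\}\\ \nabla}{f(w)\rel(\ell,t')}
  \]
  where $w$ is built by abstraction and tupling from atoms and pairwise distinct variables
  of sort $\Proc$, each $x_i$ occurs in $w$, the $y_i$ are pairwise distinct variables not
  in $w$, and the rule has no other variables. A specification is structural if all its
  rules are.
\end{definition}

Let $A$ be a finite set of atoms and $Q$ a finite set of residuals. We write $Q^A$ for the
set of all variants of the residuals $\pi\cdot r$, where $r\in Q$ and $\pi$ fixes $A$. In
an NTS, a process with support $A$ that has the residuals $Q$ must have all of $Q^A$. We
say that $(A,Q)$ is \emph{$I$-consistent} if $(\ell,c,[c\in A],[c\in\supp(p')])\in I$ for
all $(\ell,p')\in Q^A$ and all atoms $c$.

\begin{definition}[Expressive specification]
  A specification is \emph{$I$-expressive} if for every $I$-consistent pair $(A,Q)$ there
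  are arbitrarily large processes that have support $A$ and whose set of residuals, in the
  induced relation, is exactly $Q^A$.
\end{definition}

A few basic operators ensure this. Call a process \emph{inert} if it has no transitions.

\begin{lemma}[Basic operators]
  \label{lem:basic}
  Let $\R$ be equivariant, and suppose that in the induced relation:
  \begin{enumerate}[(E1)]
  \item there is an inert constant $\nil$, and for each atom $a$ an inert process
    $\op{stop}(a)$ with support $\{a\}$;
  \item there is an operator $\op{sum}$ such that the residuals of $\op{sum}(p,q)$ are
    those of $p$ together with those of $q$;
  \item for each residual $r$ there is a process $\op{pre}(r)$ with support $\fn(r)$ whose
    residuals are exactly the variants of $r$.
  \end{enumerate}
  Then $\R$ is $\Inc$-expressive. Suppose in addition that
  \begin{enumerate}[(E1)]
  \setcounter{enumi}{3}
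  \item there is an operator $\op{any}:[\Chan]\Proc\to\Proc$ whose rules are precisely
    those inferring $\op{any}([c]x)\rel(\ell,y)$ from $x\rel(\ell,y)$, for all $c$ and
    $\ell$.
  \end{enumerate}
  Then $\R$ is $\Iall$-expressive.
\end{lemma}

\begin{proof}
  Suppose that $\fn(r)\subseteq A$ for all $r\in Q$, as is the case when $(A,Q)$ is
  $\Inc$-consistent. Then $Q^A$ consists of the variants of the members of $Q$. Take the
  sum of the $\op{pre}(r)$ for $r\in Q$, the $\op{stop}(a)$ for $a\in A$, and arbitrarily
  many copies of $\nil$.

  For a general pair, start with the set $A\cup\bigcup_{r\in Q}\fn(r)$ and remove the
  extra atoms one at a time, as follows. Let $p$ have support $A'\cup\{c\}$, with
  $c\notin A'$, and residuals $Q^{A'\cup\{c\}}$. Then $\op{any}(\ab cp)$ has support $A'$,
  and its residuals are those of the processes $\tr c{c'}\cdot p$ with $c'\notin A'$.
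  These form $Q^{A'}$, because the permutations that fix $A'$ are exactly the composites
  $\tr c{c'}\circ\pi$ with $c'\notin A'$ and $\pi$ fixing $A'\cup\{c\}$.
\end{proof}

\begin{theorem}[Exactness]
  \label{thm:exact}
  Let $\R$ be finitely presented, structural and $I$-expressive. Then $\R$ induces an NTS
  that obeys $I$ if and only if $\R$ is in GI format with respect to $I$. In particular, a
  finitely presented structural specification with \textup{(E1)--(E4)} induces an NTS if
  and only if it is in GI format with respect to $\Iall$.
\end{theorem}

\begin{proof}
  One direction is Theorem~\ref{thm:main}. For the other, let the induced relation $M$ be
  an NTS obeying $I$. Let $\theta$ be an $I$-test for a rule $\Ru$ with source $f(w)$, and
  let $T=(\theta(f(w))\rel r)$ be a variant of its conclusion. We realise the placeholders
  by processes over $\Sigma$, and then pull a proof back along this realisation.

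  \emph{Realising the test.} Choose $N\ge|r|$ that also bounds the size of the residual in
  the conclusion of every instance of $\R$ whose variables all have values of the form
  $\pi\cdot\theta(z)$. Such an $N$ exists because $\R$ is finitely presented. List the
  variables of $\Ru$ as $z_1,\ldots,z_k$, with the $y_i$ first. We choose processes
  $\varphi(z_j)$ in this order, so that
  \begin{equation}
    \label{eq:sizes}
    \supp(\varphi(z_j))=\supp(\theta(z_j))\quad\text{and}\quad n_j>N n_{j-1},
    \qquad\text{where } n_j=|\varphi(z_j)|,\ n_0=1.
  \end{equation}
  For the $y_i$, use expressiveness with $Q=\emptyset$. For a variable $x$ of $w$, put
  \[
    A=\supp(\theta(x)),\qquad Q_0=\{(\ell_i,\theta(y_i))\mid x_i=x\},\qquad
    Q=\{(\ell_i,\varphi(y_i))\mid x_i=x\}.
  \]
  By Lemma~\ref{lem:variants}(iii), the residuals of $\theta(x)$ in $\Hyp(\theta)$ form
  $Q_0^A$. As $\Hyp(\theta)$ obeys $I$, and $\theta(y_i)$ and $\varphi(y_i)$ have equal
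  supports, $(A,Q)$ is $I$-consistent. Let $\varphi(x)$ be a sufficiently large process
  with support $A$ and residuals $Q^A$.

  Now $\theta$ is a shadow of $\varphi$ with no hidden atoms. By
  Lemma~\ref{lem:transfer}, its map $h$ is equivariant and preserves supports. Hence
  $h(Q_0^A)=Q^A$, and by equivariance we obtain:
  \begin{itemize}
  \item[$(*)$] for every $\pi$ and every $x$ in $w$, the residuals of
    $h(\pi\cdot\theta(x))$ in $M$ are exactly the $h$-images of the residuals of
    $\pi\cdot\theta(x)$ in $\Hyp(\theta)$.
  \end{itemize}
  So $(\Ru,\varphi)$ is an instance with premisses in $M$, and $h(T)$ is a variant of its
  conclusion. Therefore $h(T)\in M$. In particular $h(T)$ obeys $I$, and so does $T$.

  \emph{Pulling back the last rule.} Let $(\Ru',\psi)$ be the last instance in a proof of
  $h(T)$. The source of $\Ru'$ is $f(w')$, where $\psi(w')=h(\theta(w))$. Let $C$ be the
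  set of terms built by abstraction and tupling from atoms and terms $\pi\cdot\theta(x)$
  with $x$ in $w$. We claim that, for each subterm $v$ of $w'$ and each $s\in C$ with
  $\psi(v)=h(s)$, there is a valuation $\psi_0$ of the variables of $v$, with values of
  the form $\pi\cdot\theta(x)$, such that $\psi_0(v)=s$ and $h\circ\psi_0$ agrees with
  $\psi$.

  We use induction on $v$. If $v$ is an atom, then $s=v$. If $v$ is a variable, then $s$
  has sort $\Proc$, so it is some $\pi\cdot\theta(x)$, and we put $\psi_0(v)=s$. For a
  tuple we combine the valuations for the components, which share no variable. If
  $v=[a]v'$, then $a\fr h(s)$ and so $a\fr s$. Thus $s=\ab as'$ with $s'\in C$ and
  $\psi(v')=h(s')$, and the induction hypothesis applies.

  Apply the claim to $w'$ and $\theta(w)$. For each premiss $x'\rel(\ell',y')$ of $\Ru'$,
  property $(*)$ gives a transition $\psi_0(x')\rel(\ell',u)$ in $\Hyp(\theta)$ with
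  $h(u)=\psi(y')$. Put $\psi_0(y')=u$. Now $h\circ\psi_0=\psi$ on all variables of $\Ru'$,
  and $\psi_0$ satisfies the assertions of $\Ru'$ because $h$ preserves supports. So
  $(\Ru',\psi_0)$ proves from $\Hyp(\theta)$ a transition $\theta(f(w))\rel r'$ with
  $h(r')=h(r)$ and $|r'|\le N$. It remains to show that $r'=r$.

  \emph{Injectivity.} Let $s$ and $s'$ have the same sort and size at most $N$, and let
  $h(s)=h(s')$. We prove $s=s'$ by induction on $|s|+|s'|$. Suppose first that one of them
  is a placeholder, say $s=X_{z_j}(\vec b)$. Then $|h(s')|=n_j$. If $s'$ contained no
  $X_{z_m}$ with $m\ge j$, we would have $|h(s')|\le Nn_{j-1}<n_j$ by~\eqref{eq:sizes}. So
  it contains one, and comparing sizes forces $s'=X_{z_j}(\vec c)$. Each atom of
  $\vec a_{z_j}$ labels a free leaf of $\varphi(z_j)$, so $h(s)=h(s')$ gives
  $\vec b=\vec c$. If neither term is a placeholder, then $h$ preserves their roots, which
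  are therefore equal. We apply the induction hypothesis to the immediate subterms,
  writing abstractions with a common fresh atom.

  Hence $r'=r$, and the test is passed. The last statement follows by
  Lemma~\ref{lem:basic}.
\end{proof}

\begin{theorem}[Deciding the format]
  \label{thm:decide}
  For finitely presented specifications, being in GI format, with respect to a given
  invariant or to some invariant, is recursively enumerable. For structural ones it is
  decidable. Hence it is decidable whether a specification satisfying the hypotheses of
  Theorem~\ref{thm:exact} induces an NTS that obeys $I$.
\end{theorem}

\begin{proof}
  The tests consult $I$ only at actions that occur in $\R$. The corresponding tuples form
  finitely many orbits, so the relevant part of $I$ is a finite object, and there are
  finitely many possibilities for it. Up to permutation, there are finitely many generic
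  valuations, each $\Hyp(\theta)$ has finitely many members, and each conclusion has
  finitely many variants. All of these can be listed effectively, and it is decidable
  whether two transitions lie in the same orbit. So everything in
  Definition~\ref{def:format} is decidable, apart from finitely many provability
  requirements, which are recursively enumerable.

  Let $\R$ be structural. The sources of hypotheses are then placeholders, so the proof
  required by a test must end with a rule. Matching its source forces the source variables
  to have placeholders as values. No structural rule concludes a transition of a
  placeholder. Hence the premisses are hypotheses, and all variables of the rule have
  placeholders as values. There are finitely many orbits of such instances. For one
  instance from each, we check whether its premisses lie in $\Hyp(\theta)$ and its
  conclusion lies in the orbit of the required variant.
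\end{proof}

Neither the structural shape nor expressiveness can be omitted from
Theorem~\ref{thm:exact}, even if the GI format is replaced by any other recursively
enumerable condition.

\begin{theorem}[Limits of rule formats]
  \label{thm:limits}
  For finitely presented specifications, the following hold.
  \begin{enumerate}[(i)]
  \item The structural specifications that induce an NTS are not recursively enumerable.
  \item Inducing an NTS is $\Pi^0_2$-complete, and it is already $\Pi^0_2$-hard for
    $\Iall$-expressive specifications.
  \item Being in GI format is $\Sigma^0_1$-complete.
  \end{enumerate}
\end{theorem}

\begin{proof}
  We use an operator $f:\Chan\times\Proc\to\Proc$ and actions $\nu(b)$ that bind $b$. All
  other actions are constants. In the rules below, $a$ and $b$ range over all atoms and
  may be equal.

  (i) A nondeterministic generalised sequential machine is a finite automaton each of
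  whose transitions reads one letter and writes a word. Equality of the input--output
  relations of two such machines is undecidable~\cite{Gri68}, and hence so is inclusion.
  As non-inclusion is recursively enumerable, inclusion is not.

  Take two machines with disjoint sets of states and initial states $k_1,k_2$. Treat
  letters as unary operators, so that a word $v$ yields a term $v(y)$, and treat states as
  actions. For each final state $k$, take the axiom $\nil\rel(k,\nil)$. For each
  transition from $k$ to $k'$ that reads $g$ and writes $v$, take the first rule below.
  Finally, add the other two.
  \begin{mathpar}
    \inferrule{x\rel(k',y)}{g(x)\rel(k,v(y))}\and
    \inferrule{x\rel(k_1,y)}{f(a,x)\rel(\nu(a),y)}\and
    \inferrule{x\rel(k_2,y)}{f(a,x)\rel(\nu(b),y)}
  \end{mathpar}
  All these rules are structural. By induction, $p\rel(k,p')$ is provable iff $p=u(\nil)$
  and $p'=v(\nil)$, where some accepting run from $k$ reads $u$ and writes $v$. The
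  transitions proved by the third rule are therefore closed under variants. A transition
  $f(a,u(\nil))\rel(\nu(a),v(\nil))$ proved by the second rule has variants with
  $b\neq a$, and these are provable iff the second machine also relates $u$ to $v$. So an
  NTS is induced iff the first relation is included in the second.

  (ii) Provability is recursively enumerable, which gives the upper bound. For hardness,
  we reduce from the $\Pi^0_2$-complete problem whether a counter machine halts on every
  input. Numerals are built from $\nil$ and a unary operator $s$. Each instruction $j$ has
  an operator $c_j$ with one argument per counter. Write $t{\downarrow}$ for
  $t\rel(\op{ok},\nil)$. A step of the machine rewrites a pattern $t$ to a pattern $t'$;
  for instance, a decrement rewrites $c_j(s(x),\vec y)$ to $c_{j'}(x,\vec y)$. For each
  such pair take the rule inferring $t{\downarrow}$ from $t'{\downarrow}$, and for each
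  halting instruction take the axiom $c_j(\vec x){\downarrow}$. Add the axiom
  $\op{num}(\nil){\downarrow}$ and the rules
  \begin{mathpar}
    \inferrule{\op{num}(x){\downarrow}}{\op{num}(s(x)){\downarrow}}\and
    \inferrule*[right=F1]{\op{num}(x){\downarrow}}{f(a,x)\rel(\nu(a),\nil)}\and
    \inferrule*[right=F2]{c_0(x,\nil,\ldots,\nil){\downarrow}}{f(a,x)\rel(\nu(b),\nil)}
  \end{mathpar}
  The transitions proved by \textsc{F2} are closed under variants. Rule \textsc{F1}
  applies exactly to numerals, and the other variants of its conclusion are provable iff
  the machine halts on that numeral. So an NTS is induced iff the machine always halts.

  Now add an operator $\op{stop}$ without rules, the operators $\op{sum}$ and $\op{any}$
  with their rules, and the axioms $\op{pre}_1(x)\rel(\op{ok},x)$ and
  $\op{pre}_2([b]x)\rel(\nu(b),x)$. The result is $\Iall$-expressive by
  Lemma~\ref{lem:basic}. The analysis of $f$ is unchanged. The residuals of a prefix are
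  closed under variants, and those of a process headed by $\op{sum}$ or $\op{any}$ form a
  union of the residual sets of smaller processes. By induction on size, it remains true
  that an NTS is induced iff the machine always halts.

  (iii) The upper bound is Theorem~\ref{thm:decide}. In the first specification of (ii),
  replace \textsc{F1} by the axiom $f(a,\nil)\rel(\nu(a),\nil)$. The $\Iall$-tests for all
  other rules are passed in one step. The test for the axiom is passed if the machine
  halts on $0$. If it does not halt, then no NTS is induced, so the specification is not
  in GI format for any invariant.
\end{proof}

\section{Example of application to the $\pi$-calculus}
\label{sec:pi}

We now repair the specification of the early $\pi$-calculus. We keep \textsc{Out} and
\textsc{SumL} from Example~\ref{ex:pi}, and take the rules below together with the
symmetric versions of \textsc{SumL} and \textsc{ParL}. The renaming $b/c$ sends $c$ to
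$b$. In \textsc{Open} we require $a\notin\{b,c\}$ and allow $b=c$; this is the original
rule of Milner, Parrow and Walker~\cite{MPW92}.
\begin{mathpar}
  \inferrule*[right=Tau]{ }{\op{tau}(x)\rel(\op{tauA},x)}
  \and
  \inferrule*[right=In]{ }{\op{in}(a,[c]x)\rel(\op{inA}(a,b),(b/c)\bullet x)}
  \and
  \inferrule*[right=Open]{x\rel(\op{outA}(a,c),y)\\ b\fra[c]y}
  {\op{new}([c]x)\rel(\op{boutA}(a,b),\tr bc\bullet y)}
  \and
  \inferrule*[right=Res]{x\rel(\ell,y)\\ c\fra\ell}
  {\op{new}([c]x)\rel(\ell,\op{new}([c]y))}
  \and
  \inferrule*[right=ParL]{x_1\rel(\ell,y)\\ \{b\fra x_2\mid b\in\bn(\ell)\}}
  {\op{par}(x_1,x_2)\rel(\ell,\op{par}(y,x_2))}
  \and
  \inferrule*[right=Rep]{x\rel(\ell,y)\\ \{b\fra x\mid b\in\bn(\ell)\}}
  {\op{rep}(x)\rel(\ell,\op{par}(y,\op{rep}(x)))}
\end{mathpar}
We also include the usual rules for communication and scope closing. Their form does not
matter here, since their conclusions have the action $\op{tauA}$.

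\begin{proposition}
  This specification is in GI format with respect to $\Iall$, and hence induces an NTS.
\end{proposition}

\begin{proof}
  Let $H$ be an NTS, such as $\Hyp(\theta)$, and take an instance with premisses in $H$.
  Let $b$ be a binding name of its conclusion, and let $d$ be fresh for the residual of
  the conclusion. We show that the result of converting $b$ to $d$ is again the conclusion
  of an instance with premisses in $H$. By Lemma~\ref{lem:variants}(ii), all tests are
  then passed in one step. Rules whose conclusions bind no name need no argument. Write
  $q$ for the value of $y$.

  For \textsc{SumL}, convert the premiss. For \textsc{ParL} and \textsc{Rep} do the same,
  noting that $b$ and $d$ are both fresh for the value of $x_2$ and of $x$, respectively.
  The symmetric rules are alike. For \textsc{Res}, first swap $c$ throughout the instance
  with a new atom different from $d$. This leaves the conclusion unchanged and ensures
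  that $d\fr(\ell,q)$. Then convert the premiss. For \textsc{Open}, we have
  $\ab cq=\ab b(\tr bc\cdot q)$. Hence $d\fr\ab cq$ and
  $\tr bd\cdot\tr bc\cdot q=\tr dc\cdot q$, and \textsc{Open} applies to the same premiss
  with $d$ in place of $b$.
\end{proof}

The assertions in \textsc{Rep}, which are absent from~\cite{AFGIO17}, are needed. Without
them, the process $P$ of Example~\ref{ex:pi} would give
$\op{rep}(P)\rel(\op{boutA}(a,c),\op{par}(\nil,\op{rep}(P)))$. This captures $c$, and no
other variant of it would be provable.

Replication may instead be specified by inferring $\op{rep}(x)\rel(\ell,y)$ from
$\op{par}(x,\op{rep}(x))\rel(\ell,y)$. The tests for this rule are passed just as for
\textsc{SumL}. The resulting specification has no partial strict stratification, since for
a bound output $\ell$ one would need
$S(\op{rep}(p),\ell)>S(\op{par}(p,\op{rep}(p)),\ell)>S(\op{rep}(p),\ell)$.

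For the late semantics, let the actions be $\op{tauA}$ and $\op{outA}(a,b)$, together with
$\op{boutA}(a,b)$ and $\op{binA}(a,b)$ for $a\neq b$, both of which bind $b$. Replace
\textsc{In} by the axiom $\op{in}(a,[b]x)\rel(\op{binA}(a,b),x)$ for $a\ne b$. In this
case the format is exact for all structural extensions that create no names.

\begin{corollary}[Extensions of the late $\pi$-calculus]
  Let $\R$ be a finitely presented structural specification with the late actions, in
  which $\nil$, $\op{tau}$, $\op{in}$, $\op{out}$, $\op{sum}$ and $\op{new}$ have exactly
  the rules above, and any further operators are arbitrary. Then $\R$ induces an NTS that
  obeys $\Inc$ iff it is in GI format with respect to $\Inc$, and this is decidable.
\end{corollary}

\begin{proof}
  For $e\neq a$, the process $\op{new}(\ab e\op{out}(e,a,\nil))$ is inert and has support
  $\{a\}$. This gives (E1), and (E2) is immediate. For (E3), take $\op{tau}(p)$,
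  $\op{out}(a,b,p)$, $\op{new}(\ab b\op{out}(a,b,p))$ and $\op{in}(a,\ab bp)$ for the four
  kinds of action, in the order listed. Rule \textsc{Res} does not apply to the third
  process, and \textsc{Open} yields precisely the variants of $(\op{boutA}(a,b),p)$. Now
  apply Lemma~\ref{lem:basic} and Theorems~\ref{thm:exact} and~\ref{thm:decide}.
\end{proof}

\section{Conclusions and future work}
\label{sec:conclusions}

The problem studied here, the specification framework and the idea of tracking freshness
through a rule are due to Aceto et al.~\cite{AFGIO17}. Our counterexamples are checked
against the definitions of that paper. Its journal version~\cite{AFGIO19} also handles
discarded variables by a substitution $\gamma$. It further studies residuals of
abstraction sort, about which we make no claim.

Treating variables as processes with assumed transitions goes back to the formal
hypotheses of de Simone~\cite{dS85}; see also~\cite{Ren00}. Robustness under language
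extension has been studied for equations by Mosses, Mousavi and Reniers~\cite{MMR10}. New
function symbols applied to lists of atoms serve as generic elements in the completeness
proof for nominal algebra by Gabbay and Mathijssen~\cite{GM09}. Our placeholders combine
these ideas. What we add is the bound on the number of atoms in a test, and the
realisation of tests inside the calculus itself.

Urban, Berghofer and Norrish~\cite{UBN07} and van Br\"ugge, McKinna, Popescu and
Traytel~\cite{BMPT25} give criteria under which the binders in a rule induction may be
assumed fresh. These concern the choice of a derivation for a fixed judgement, whereas
alpha-conversion of residuals asks for the derivability of a different judgement. The
formats of Ziegler, Miller and Palamidessi~\cite{ZMP06} and of Fiore and
Staton~\cite{FS09} for name-passing calculi address congruence of bisimilarity.

Several questions remain. We have not treated negative premisses or infinite sets of
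premisses, and our decision procedure assumes finitely many orbits of rules with ground
actions. We have not determined its complexity. Finally, an early input prefix offers all
names at once, so the early $\pi$-calculus does not satisfy (E3). The GI format is sound
for its structural extensions, but we do not know whether inducing an NTS is decidable for
a natural class of them.

\end{document}
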